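\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pa}{\partial}
\newcommand{\bb}{\frac{\sqrt{-1}}{2\pi}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\title[On Lu's Formula]{On Lu's Formula for the Futaki Invariants of
Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The invariant discovered by Futaki~\cite{Fu} in 1983 attaches a number to
each holomorphic vector field $X$ on a Fano manifold $M$. This number must
be zero if $M$ carries a K\"ahler--Einstein metric. To define it, one takes
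a K\"ahler form $\omega\in c_1(M)$, solves
\begin{equation}\label{ric}
\Ric(\omega)-\omega=\bb\pa\bar\pa f
\end{equation}
for a real function $f$, and puts
\[
F(X)=\int_M X(f)\,\omega^n,\qquad n=\dim M.
\]

Ding and Tian~\cite{DT} showed that the same integral, taken over the
regular part with $\omega$ induced by a projective embedding, is an
invariant of a normal Fano variety. Singular varieties matter here because
Tian's $K$-stability~\cite{Ti} is tested on degenerations. For complete
intersections Lu~\cite{Lu} found a closed formula, of which this note gives
a short and elementary proof.

\begin{theorem}[Lu]\label{main}
Let $M\subset\CP^N$ be a normal Fano variety of dimension $n=N-s$, cut out
as a scheme by forms $F_1,\dots,F_s$ of degrees $d_1,\dots,d_s$. Put
$m=N+1-\sum d_i$. Suppose that a holomorphic vector field $X$ on $\CP^N$,
written as a linear vector field of trace zero on $\C^{N+1}$, satisfies
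$XF_i=\kappa_iF_i$ with $\kappa_i\in\C$ for every $i$. Then
\begin{equation}\label{formula}
F(X)=m^{n}\,d_1\cdots d_s
\Bigl(-\sum_{i=1}^s\kappa_i+\frac{m}{n+1}\sum_{i=1}^s\frac{\kappa_i}{d_i}\Bigr).
\end{equation}
\end{theorem}

\begin{cor}[Lu]\label{hyp}
For $s=1$ the formula reads
\[
F(X)=-\frac{(N+1)(d_1-1)}{N}\,(N+1-d_1)^{N-1}\kappa_1 .
\]
\end{cor}

Several proofs are known. Lu reduces $F(X)$ to the integral over $M$ of
$\theta=-X\log|z|^2$ by a calculation in coordinates. He then finds this
integral by induction on the codimension, using the Poincar\'e--Lelong
formula and integration by parts on each partial intersection.
Takahashi~\cite{Ta} extends this method to the modified Futaki invariant.
Yotov~\cite{Yo} uses equivariant resolutions and equivariant Chow groups,
Hou~\cite{Ho} uses holomorphic equivariant cohomology, and Phong and
Sturm~\cite{PS} use metrized Deligne pairings. Arezzo and Della
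Vedova~\cite{AD} compute Donaldson's algebraic invariant of a $\C^*$-action
from the Koszul complex; see also~\cite[\S A.2]{Is}. That computation is
short, but to deduce Theorem~\ref{main} from it one must still identify the
algebraic invariant with the integral on a singular variety
(see~\cite{Do,LX}) and pass from $\C^*$-actions to arbitrary $X$.

We also reduce to the integral of $\theta$, but we evaluate it by averaging
a finite sum. Take general linear forms $\ell_0,\dots,\ell_n$, and let $Z_j$
be the finite set of points of $M$ where all of them except $\ell_j$ vanish.
The invariance of the resultant under $SL(N+1,\C)$ says that
\begin{equation}\label{key}
\sum_{j=0}^n\ \sum_{p\in Z_j}\frac{X\ell_j}{\ell_j}(p)
=-d_1\cdots d_s\sum_{i=1}^s\frac{\kappa_i}{d_i}.
\end{equation}
Averaged over the linear forms, each of the $n+1$ inner sums becomes
$-\int_M\theta\,\omega_{FS}^n$. Since the sets $Z_j$ miss the singular
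locus, the proof needs no currents, no Stokes theorem and no resolution of
singularities. There is no induction, and $X$ need not be diagonalizable.
From algebraic geometry we quote only textbook facts: the theorems of
B\'ezout and Bertini, and the existence and degree of the resultant.

The closest earlier work is~\cite{PS}. Building on Zhang~\cite{Zh}, it
identifies $F(X)$ with a weight of the Chow point, and a multiplicative
analogue of the left side of~\eqref{key} appears in~\cite[\S 2.4]{PS}. So
the link between the integral of $\theta$ and the Chow form is known.
Averaging the logarithm of the modulus of a Chow form is also familiar from
the theory of heights~\cite{Ph}, and our average is an infinitesimal version
of that idea. The reduction in \S\ref{sf} is the Lie derivative argument
of~\cite[\S 3]{Yo}, which follows Futaki and Morita~\cite{FM}, applied to
the Poincar\'e residue. The statements of Theorems~\ref{red} and~\ref{int}
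are Lu's. What we have not seen elsewhere is the derivation of the formula
by averaging~\eqref{key}.

\section{Preliminaries}

Let $M$ and $X$ be as in Theorem~\ref{main}, and put $D=d_1\cdots d_s$ and
$\kappa=\sum\kappa_i$. Integrals over $M$ are taken over the regular part
$M_{reg}$. Write $X=\sum_k(Az)_k\,\pa/\pa z_k$ with $\tr A=0$, and let
$\sigma_t=e^{tA}\in SL(N+1,\C)$ for $t\in\C$. The hypothesis on $X$ means
that
\begin{equation}\label{flow}
F_i\circ\sigma_t=e^{\kappa_it}F_i ,
\end{equation}
so $\sigma_t$ preserves $M$ and $M_{reg}$. As in~\cite{Lu}, we use
\[
\omega_{FS}=\bb\pa\bar\pa\log|z|^2,\qquad \omega=m\,\omega_{FS},\qquad
\theta=-X\log|z|^2=-\frac{\langle Az,z\rangle}{|z|^2}.
\]

Let $P$ be the projective space of linear forms on $\C^{N+1}$, with its
unitarily invariant probability measure. The symbol $\E$ denotes the mean
over $P$, or over a product of copies of $P$.

\begin{lemma}\label{mean}
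For every $p\in\CP^N$, the function $\ell\mapsto (X\ell/\ell)(p)$ is
integrable on $P$, with $L^1$ norm bounded independently of $p$, and
\[
\E\,\frac{X\ell}{\ell}(p)=-\theta(p).
\]
\end{lemma}

{\bf Proof:} Represent $p$ and $\ell$ by unit vectors. Then
$|X\ell(p)|=|\ell(Ap)|\le\|A\|$. The mean of $1/|\ell(p)|$ does not depend
on $p$, and it is finite because $1/|w|$ is locally integrable on $\C$.

Now $Ap=-\theta(p)p+v$ with $v\perp p$, so
$(X\ell/\ell)(p)=-\theta(p)+\ell(v)/\ell(p)$. The last term changes sign
under the unitary map that is $1$ on $p$ and $-1$ on $p^\perp$. Hence its
mean is zero. \qed

\medskip

By B\'ezout and Bertini, for $(\ell_1,\dots,\ell_n)$ outside a proper
algebraic subset of $P^n$, the set $M\cap\{\ell_1=\dots=\ell_n=0\}$ consists
of $D$ distinct points, all in $M_{reg}$. The next formula is classical; we
recall its proof.

\begin{lemma}[Crofton's formula]\label{crofton}
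For every continuous function $\varphi$ on $M$,
\[
\E\sum_{p\in M\cap\{\ell_1=\dots=\ell_n=0\}}\varphi(p)
=\int_M\varphi\,\omega_{FS}^n .
\]
In particular $\int_M\omega_{FS}^n=D$.
\end{lemma}

{\bf Proof:} Let $\pi_1,\pi_2$ be the projections of the manifold
$\{\ell_1(p)=\dots=\ell_n(p)=0\}\subset\CP^N\times P^n$ to the two factors,
and let $\mu$ be the probability volume form of $P^n$. Holomorphic maps
preserve orientation, so by change of variables the left side is
\[
\int_{\pi_1^{-1}(M_{reg})}(\varphi\circ\pi_1)\,\pi_2^*\mu
=\int_M\varphi\;\pi_{1*}\pi_2^*\mu .
\]
The fibre integral $\pi_{1*}\pi_2^*\mu$ is a unitarily invariant $2n$-form
on $\CP^N$, so it is a constant multiple of $\omega_{FS}^n$. Taking
$\varphi=1$ and a linear subspace in place of $M$ shows that the constant
is~$1$. \qed

\medskip

Finally we recall the resultant~\cite[Ch.~3, Theorems 2.3 and 3.1]{CLO}. For
forms $G_0,\dots,G_N$ on $\C^{N+1}$ of given positive degrees, there is an
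irreducible polynomial $\Res(G_0,\dots,G_N)$ in their coefficients such that
\begin{enumerate}
\item[(R1)] it vanishes exactly when the $G_k$ have a common zero in $\CP^N$;
\item[(R2)] it is homogeneous of degree $\prod_{k\ne j}\deg G_k$ in $G_j$;
\item[(R3)] it is unchanged when all the $G_k$ are composed with the same
$\sigma\in SL(N+1,\C)$.
\end{enumerate}
Property (R3) follows from (R1) and irreducibility: $\sigma$ can only
multiply $\Res$ by a constant, and $SL(N+1,\C)$ has no nontrivial character.

\section{The Function $f$ and Its Derivative along $X$}\label{sf}

Since $M$ is normal, \eqref{ric} determines $f$ on $M_{reg}$ up to a
constant. Indeed, two solutions differ by a pluriharmonic function. A general
linear curve section through a given smooth point is a compact curve in
$M_{reg}$, so the maximum principle shows that this function has zero
differential. We may therefore use any convenient solution.

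Let $\hat M\subset\C^{N+1}\setminus\{0\}$ be the cone over $M_{reg}$. The
differentials $dF_i$ are independent along $\hat M$, so the equation
\[
dF_1\wedge\dots\wedge dF_s\wedge\Omega=dz_0\wedge\dots\wedge dz_N
\]
determines a unique holomorphic $(n+1)$-form $\Omega$ on $\hat M$, the
Poincar\'e residue. It has no zeros. Let $\eta$ be its contraction with the
Euler field $\sum z_k\,\pa/\pa z_k$. If $\sigma\in GL(N+1,\C)$ satisfies
$F_i\circ\sigma=c_iF_i$ for all $i$, then pulling back the equation gives
\begin{equation}\label{weight}
\sigma^*\eta=\frac{\det\sigma}{c_1\cdots c_s}\,\eta ,
\end{equation}
because $\sigma$ preserves the Euler field. For $\sigma=\lambda I$ the factor
is $\lambda^m$. Thus the form
\[
\nu=(\sqrt{-1})^{n^2}\,|z|^{-2m}\,\eta\wedge\bar\eta
\]
is invariant under scalars. It also vanishes on vectors tangent to the fibres
of $\hat M\to M_{reg}$, so it descends to a volume form on $M_{reg}$. Define
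$f$ by
\[
\nu=e^f\omega^n .
\]
Along a local holomorphic section $z$ of the cone we have
$f=\log|h|^2-m\log|z|^2-\log\det(g_{i\bar j})$, where $h$ is holomorphic
without zeros and $(g_{i\bar j})$ is the matrix of $\omega$ in local
coordinates. Hence $f$ solves~\eqref{ric}.

\begin{theorem}\label{red}
$\displaystyle F(X)=\int_M(m\theta-\kappa)\,\omega^n$.
\end{theorem}

{\bf Proof:} Let $L_X=\frac{\pa}{\pa t}\big|_{t=0}\sigma_t^*$ be the Lie
derivative along $X$, where $\pa/\pa t$ is the complex derivative.
By~\eqref{flow} and~\eqref{weight}, $\sigma_t^*\eta=e^{-\kappa t}\eta$.
Therefore $L_X\eta=-\kappa\eta$ and $L_X\bar\eta=0$, which give
$L_X\nu=(m\theta-\kappa)\nu$. Since $\nu=e^f\omega^n$, this says that
\[
X(f)\,\omega^n=(m\theta-\kappa)\,\omega^n-L_X\omega^n .
\]
The integral $\int_M\sigma_t^*\omega^n$ does not depend on $t$, because
$\sigma_t$ is an automorphism of $M_{reg}$. We may differentiate it under the
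integral sign, since $\sigma_t^*\omega^n$ is a smooth family of forms on all
of $\CP^N$ and $M_{reg}$ has finite volume. So $\int_ML_X\omega^n=0$. \qed

\section{The Integral of $\theta$ as an Average}

For linear forms $\ell_0,\dots,\ell_n$, put
\[
Z_j=M\cap\{\ell_k=0\text{ for all }k\ne j\}.
\]
For almost every choice of the forms, they have no common zero on $M$ and
each $Z_j$ consists of $D$ distinct points. We call such a choice general.

\begin{lemma}\label{sum}
Identity~\eqref{key} holds for general $\ell_0,\dots,\ell_n$.
\end{lemma}

{\bf Proof:} Put
$R(\ell_0,\dots,\ell_n)=\Res(F_1,\dots,F_s,\ell_0,\dots,\ell_n)$, which is
nonzero by (R1). By~\eqref{flow}, (R2) and (R3),
\begin{equation}\label{inv}
R(\ell_0\circ\sigma_t,\dots,\ell_n\circ\sigma_t)
=\exp\Bigl(-tD\sum_{i=1}^s\frac{\kappa_i}{d_i}\Bigr)\,R(\ell_0,\dots,\ell_n).
\end{equation}
As a polynomial in $\ell_j$ alone, $R$ has degree $D$ by (R2). By (R1) it
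vanishes on the $D$ distinct hyperplanes $\{\ell_j(p)=0\}$, $p\in Z_j$. So it
is a constant multiple of $\prod_{p\in Z_j}\ell_j(p)$, and its logarithmic
derivative in the direction $X\ell_j$ is $\sum_{p\in Z_j}(X\ell_j/\ell_j)(p)$.
By the chain rule, the logarithmic derivative of~\eqref{inv} at $t=0$
is~\eqref{key}. \qed

\begin{theorem}\label{int}
$\displaystyle\int_M\theta\,\omega_{FS}^n
=\frac{D}{n+1}\sum_{i=1}^s\frac{\kappa_i}{d_i}$.
\end{theorem}

{\bf Proof:} Fix $j$. The set $Z_j$ does not depend on $\ell_j$. Averaging
first over $\ell_j$ with Lemma~\ref{mean}, and then over the other $n$ forms
with Lemma~\ref{crofton}, we get
\[
\E\sum_{p\in Z_j}\frac{X\ell_j}{\ell_j}(p)
=-\E\sum_{p\in Z_j}\theta(p)=-\int_M\theta\,\omega_{FS}^n .
\]
The uniform bound in Lemma~\ref{mean} justifies the use of Fubini's theorem.
Now sum over $j=0,\dots,n$ and apply Lemma~\ref{sum}. \qed

\medskip

{\bf Proof of Theorem~\ref{main}:} We have $\omega=m\,\omega_{FS}$ and
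$\int_M\omega_{FS}^n=D$. Theorems~\ref{red} and~\ref{int} then give
\[
F(X)=m^n\Bigl(-\kappa D+m\int_M\theta\,\omega_{FS}^n\Bigr)
=m^nD\Bigl(-\kappa+\frac{m}{n+1}\sum_{i=1}^s\frac{\kappa_i}{d_i}\Bigr),
\]
which is~\eqref{formula}. \qed

\section{Examples}

The first example explains~\eqref{key}, and the second checks the
normalization.

\begin{ex}
Let all the $F_i$ be linear, with common kernel $V\subset\C^{N+1}$. Each
$Z_j$ is a single point, and these points are represented by the basis of $V$
dual to $\ell_0,\dots,\ell_n$. The left side of~\eqref{key} is the trace of
$A|_V$ computed in this basis, so the identity becomes
$\tr(A|_V)+\sum\kappa_i=\tr A=0$. Here $m=n+1$, and~\eqref{formula} gives
$F(X)=0$, as it must on $\CP^n$.
\end{ex}

\begin{ex}
Ding and Tian~\cite{DT} consider the cubic surface
$z_0z_1^2+z_2z_3(z_2-z_3)=0$ with $A=\mathrm{diag}(0,3,2,2)-\frac74I$. Then
$\kappa_1=6-\frac{21}{4}=\frac34$, and Corollary~\ref{hyp} gives
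$F(X)=-\frac83\kappa_1=-2$. Their invariant is three times the one used here,
and their residue formula gives $-6$; see~\cite[\S 6]{Lu}.
\end{ex}

\end{document}
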